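\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Pw}{\mathbb P_\omega}
\newcommand{\Ew}{\mathbb E_\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quenched limit theorems for random walks with unbounded jumps in 1D random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a transient nearest neighbour walk in an i.i.d.\ environment with exponent $s<2$,
the quenched hitting times are close to linear combinations of independent
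exponential variables whose coefficients form a Poisson process. We prove this for walks with
unbounded jumps. Forward jumps may have any superexponential tail, and
backward jumps any tail $O(j^{-\beta})$ with $\beta>\max(s,1/s)$. We show that
neither tail bound can be relaxed. The annealed stable laws of Kesten, Kozlov and
Spitzer follow for the same walks.
\end{abstract}

\section{Introduction}

Let $\omega=\{p_x\}_{x\in\Z}$ be i.i.d.\ random probability vectors on $\Z$.
The walk in the environment $\omega$ is the Markov chain $X=\{X_i\}$ with transition
probabilities $P(x,y)=p_x(y-x)$. We write $\Pw^x$ and $\Ew^x$ for its quenched law and expectation
when $X_0=x$, and omit $x=0$. The symbols $\bP$ and $\bE$ refer both to the
environment and to the annealed law. Let $G(x,y)$ be the quenched expected number of
visits to $y$ starting from $x$, and let $T_n=\min\{i\ge0:X_i\ge n\}$.

Let $\cP$ be the support of the law of $p_0$ in $\ell^1(\Z)$. Its elements will be called
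letters. Let $\chi_n$ be the quenched probability that the walk started at $1$ enters
$[n,\infty)$ before $(-\infty,0]$. A word $w=(p_1,\dots,p_L)\in\cP^L$ defines a periodic
environment, in which we set
$$\Lambda(w)=\limsup_{k\to\infty}\ -k^{-1}\ln\chi_{kL}.$$
Our assumptions are as follows. The inequalities in (C), (E) and (F) are required almost surely, with non-random constants.

\smallskip
(A) $X_i\to+\infty$ with probability one.

(B) The exponent $s=\sup\{q\ge0:\bE\,G(0,0)^q<\infty\}$ lies in $(0,2)$.

(C) $p_0(1)\ge\eps_0$ and $p_0(-1)\ge\eps_0$, where $\eps_0>0$.

(D) There is no $d>0$ such that $\Lambda(w)\in d\Z$ for all words $w$.

(E) $\sum_zp_0(z)e^{\gamma z}\ge1$ and $\sum_zp_0(z)e^{\gamma'z}\le K$ for some $0<\gamma<\gamma'$.

(F) $\sum_{z\le-j}p_0(z)\le Kj^{-\beta}$ for all $j\ge1$, where $\beta>\max(s,1/s)$.
\smallskip

For a nearest neighbour walk put $\alpha_x=p_x(-1)/p_x(1)$. Then (E) and (F) are trivial,
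$s$ solves $\bE\alpha_0^s=1$, and $\Lambda(w)=(\sum_{i=1}^L\ln\alpha_i)^+$, so that (D) says that
$\ln\alpha_0$ is non-arithmetic. In this case we have exactly the assumptions of the main theorem of
Dolgopyat and Goldsheid \cite{DG1}.

(E) is a uniform Cram\'er condition on forward jumps. By (C), its first inequality always holds
with $\gamma=\ln(1/\eps_0)$. Hence (E) holds if forward jumps have uniformly superexponential
tails. If backward jumps have uniformly exponential tails, then $s>0$ and (F) follow
from (A), (C) and (E); see the remark after Lemma \ref{LmTail}.

For nearest neighbour walks the annealed limit of $T_N$ is a stable law of index $s$
\cite{KKS}, while a quenched limit almost surely does not exist \cite{PZ,Pe}. The quenched
law does converge when it is regarded as a random measure.

\begin{theorem}[\cite{DG1,PS,ESTZ}]\label{ThOld}
For a nearest neighbour walk satisfying (A)--(D), the quenched law of $N^{-1/s}(T_N-\Ew T_N)$
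converges in distribution to the conditional law, given $\Theta$, of $\sum_j\Theta_j(\Gamma_j-1)$.
Here $\Theta$ is a Poisson process with intensity $\bar c\,y^{-1-s}$ on $(0,\infty)$, and the $\Gamma_j$ are
independent standard exponential variables.
\end{theorem}

In \cite{PS,ESTZ} a moment condition replaces (C). Dolgopyat and Goldsheid
\cite{DG2} extended the theorem to uniformly elliptic walks on a strip, and so to walks with bounded jumps.
That work rests on the products of finite random matrices introduced in \cite{BG}. Another
matrix description, for bounded backward jumps, is given in \cite{HW}.

Less is known about unbounded jumps. Andjel \cite{An} proved a zero-one law.
Comets and Popov \cite{CP} proved a law of large numbers under a condition that excludes traps, and
asked for weaker conditions; see also \cite{Wa}. We know of no earlier extension of Theorem \ref{ThOld},
or of the stable laws of \cite{KKS}, to this model.

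This paper gives such an extension (Theorem \ref{ThMain}) and shows that its tail conditions
are optimal (Theorem \ref{ThSharp}). In particular, the natural guess that exponential
tails suffice is false. We keep the ellipticity assumption (C) throughout, and we do not treat
general strips. The argument differs from the earlier ones in three respects.

$-$ The walk is decomposed at its successive maxima. Under (E) their positions forget the environment
exponentially fast, whatever the backward jumps are.

$-$ Expected occupation times then satisfy a linear recursion of infinite order with
dependent coefficients. Kesten's theorem \cite{K1} does not apply to it, and
we obtain the required tail asymptotics by a compactness argument.

$-$ Hitting times may have infinite quenched variance. Long backward excursions are
therefore estimated separately, in $L^q$ with $q<s$.

Section \ref{ScRes} states the results and Section \ref{ScPre} contains the basic
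estimates. In Section \ref{ScProof} we derive Theorem \ref{ThMain} from a tail
estimate (Lemma \ref{LmKey}), which is proved in Section \ref{ScTail}. Section
\ref{ScSharp} proves Theorem \ref{ThSharp}, and the appendix treats the limit distributions.

\section{Main results}\label{ScRes}

Fix a sufficiently small $\varrho>0$, depending only on the law of the environment, and put
$r=\lfloor N^\varrho\rfloor$ and $\ell=\lceil\ln^2N\rceil$. The \emph{blocks} are the intervals
$$I_j=[jr+\ell,\,(j+1)r),\qquad 0\le j<\lfloor N/r\rfloor.$$
Let $\tau_j$ be the time spent in $I_j$ before $T_{(j+1)r}$. Define
$$\Theta_j=\frac{\Ew\tau_j}{N^{1/s}},\qquad \Gamma_j=\frac{\tau_j}{\Ew\tau_j},\qquad
\cJ=\{j:\Theta_j\ge\delta\}.$$
Thus $\Theta_j$ and $\cJ$ depend only on the environment. As in \cite{DG1}, we consider
$$\mathfrak t_N=\frac{T_N-1_{s\ge1}\,\Ew T_N}{N^{1/s}},\qquad
\mathfrak u_N=\frac{\Ew T_N-u_N}{N^{1/s}}.$$
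Here $u_N=0$ if $s<1$ and $u_N=\bE T_N$ if $s>1$. For $s=1$ the constants $u_N$ are defined
in Section \ref{ScProof}.

\begin{theorem}\label{ThMain}
Assume (A)--(F). There is $\bar c>0$ such that the following holds for every $0<\delta<1$ as $N\to\infty$.

(i) The point process $\{(jr/N,\Theta_j)\}$ converges in distribution to a Poisson process on
$[0,1]\times(0,\infty]$ with intensity $\bar c\,y^{-1-s}\,dx\,dy$.

(ii) Under $\Pw$ the variables $\Gamma_j$, $j\in\cJ$, are asymptotically independent and standard
exponential. That is, for every $k$ and every bounded continuous $F$ on $\mathbb R^k$,
$$1_{|\cJ|=k}\Big(\Ew F\big((\Gamma_j)_{j\in\cJ}\big)-\int_{\mathbb R_+^k}F(z)e^{-z_1-\dots-z_k}dz\Big)\to0
\quad\text{in probability}.$$

(iii) Put $E(\delta)=0$ if $s<1$, $E(\delta)=\bar c\ln(1/\delta)$ if $s=1$, and
$E(\delta)=\bar c\,\delta^{1-s}/(s-1)$ if $s>1$. Then
$$\mathfrak t_N=\sum_{j\in\cJ}\Theta_j(\Gamma_j-1_{s\ge1})+\mathcal R_N,\qquad
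\mathfrak u_N=\sum_{j\in\cJ}\Theta_j-E(\delta)+\mathcal R_N',$$
$$\limsup_{N\to\infty}\bE\min\big(1,|\mathcal R_N|^k+|\mathcal R'_N|^k\big)\le C\delta^{k-s},$$
where $k=1$ for $s<1$ and $k=2$ for $s\ge1$. If $s=1$, then $u_N\sim\bar cN\ln N$.

The same statements hold with $T_N$ replaced by the total time spent in $[0,N)$.
\end{theorem}

Let $F_N^\omega$ be the quenched law of $\mathfrak t_N$. For a Poisson process $\Theta$ with intensity
$\bar c\,y^{-1-s}$ and independent standard exponential variables $\Gamma_j$, let $F^\Theta$ be the
conditional law of $\sum_j\Theta_j(\Gamma_j-1_{s\ge1})$ given $\Theta$.

\begin{corollary}\label{Cr}
Assume (A)--(F).

(a) The pair $(F_N^\omega,\mathfrak u_N)$ converges in distribution to
$$\Big(F^\Theta,\ \lim_{\delta\to0}\Big(\sum_{\Theta_j\ge\delta}\Theta_j-E(\delta)\Big)\Big).$$

(b) The annealed law of $N^{-1/s}(T_N-u_N)$ converges to a stable law of index $s$.
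\end{corollary}

The next theorem shows that the two directions really do require different tails.

\begin{theorem}\label{ThSharp}
(a) Let $\psi(z)\ge0$, $z\ge2$, be a sequence for which $\psi(z)^{1/z}$ does not tend to $0$. There is an
environment satisfying (A)--(D), with $p_0(z)\le\psi(z)$ for $z\ge2$ and $p_0(z)=0$ for $z\le-2$, in which
$\ln T_N/\ln N$ does not converge in probability.

(b) Assume (A), (B), (C) and (E). Suppose that almost surely $\sum_{z\le-j}p_0(z)\ge cj^{-\beta}$ for all $j\ge1$, where
$c>0$ and $\beta\le\max(s,1/s)$. Then the conclusion of Corollary \ref{Cr} fails.
\end{theorem}

Thus a bound $p_0(z)\le\psi(z)$, $z\ge2$, can replace (E) in Theorem \ref{ThMain} if and only if
$\psi(z)^{1/z}\to0$. Likewise, if (A)--(E) hold and the backward tail is of exact order
$j^{-\beta}$, then the conclusions of Theorem \ref{ThMain} hold if and only if $\beta>\max(s,1/s)$.

\section{Preliminaries.}\label{ScPre}

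Positive constants $c,C$ may change from line to line, and $\theta\in(0,1)$ may be increased
finitely many times. We write $U\asymp V$ if $cV\le U\le CV$.

The inequalities (C), (E), (F) hold for all letters, and $\cP$ is compact.
We take $\Omega=\cP^\Z$ and $\cF_n=\sigma(p_i:i\le n)$. An environment is \emph{proper} if the walk
tends to $+\infty$ from every starting point. By (A), proper environments have full measure, so they are dense in $\Omega$.

We use two classical facts. The von Bahr--Esseen inequality \cite{BE} states that
$E|\sum D_i|^q\le2\sum E|D_i|^q$ for martingale differences $D_i$ and $1\le q\le2$. For $q>1$, the
quantity $\sup_tt\,P(|V|>t)^{1/q}$ is equivalent to a norm \cite[Ch.~V]{SW}.

\subsection{A renewal lemma.}

\begin{lemma}\label{LmRen}
Consider a Markov chain on $\Z$ with positive steps, whose transition probabilities satisfy
$u(x,x+1)\ge c$ and $u(x,x+j)\le Ce^{-\eta j}$. There are $c_1,C_1>0$ and $\theta<1$, depending only on $c,C,\eta$,
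with the following properties.

(a) From any $x\le n$ the chain visits $n$ with probability at least $c_1$. It first enters
$[n,\infty)$ at $n+j$ with probability at most $C_1e^{-\eta j}$.

(b) If $f:\Z\to[0,1]$ satisfies $f(x)=\sum_yu(x,y)f(y)$ for $x<n$, then
$|f(x)-f(x')|\le\theta^{n-m}$ whenever $x,x'\le m$.
\end{lemma}

\begin{proof}
(a) No site is visited twice, so the second bound follows by summing $Ce^{-\eta(n+j-y)}$ over $y<n$.
Consequently there is $d$ such that the chain visits $[n-d,n]$ with probability at least $1/2$.
From there it reaches $n$ by unit steps with probability at least $c^d$.

(b) Use downward induction on $m$, the case $m\ge n$ being trivial. Run independent copies
from $x$ and $x'$ until they enter $[m,\infty)$, and let $J$ be the larger of the two overshoots. Then
$|f(x)-f(x')|\le\theta^{n-m}E(\theta^{-J};J>0)$. By (a), $P(J=0)\ge c_1^2$ and $J$ has an exponential tail.
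So the last expectation is at most $1$ if $\theta$ is close to $1$.
\end{proof}

\subsection{Ladder points.}\label{SSLad}

The estimates of this subsection do not use the rate in (F). We first show that a long forward jump is much less
likely than covering the same distance in short steps. Gou\"ezel \cite{Gz} showed that, on hyperbolic groups,
superexponential tails similarly preserve the Green function estimates known for bounded jumps.

The function $\lambda\mapsto\sum_zp(z)e^{\lambda z}$ equals $1$ at $0$, and its second derivative is at least $\eps_0$
on $(0,\gamma')$. After replacing $\gamma$ by $(\gamma+\gamma')/2$, we may therefore assume that
$\sum_zp(z)e^{\gamma z}\ge1+c$. With $\eta=\gamma'-\gamma$ and a suitable integer $d$, we then have
\begin{equation}\label{Jump}
\sum_{z\le d}p(z)e^{\gamma z}\ge1\quad(p\in\cP),\qquad P(x,y)\le Ke^{-(\gamma+\eta)(y-x)}.
\end{equation}

\begin{lemma}\label{LmWalk}
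For $x<y$, with probability at least $ce^{-\gamma(y-x)}$ the walk started at $x$ steps into $(x,y]$ and
hits $y$ before leaving this interval.
\end{lemma}

\begin{proof}
If $y-x\le d+1$, use unit steps. Otherwise step to $x+1$. Kill the walk when it enters
$(-\infty,x]$ or makes a forward jump longer than $d$, and stop it when it enters $[y-d,y]$.
By \eqref{Jump}, the process $e^{\gamma(X_i-x)}-1$, set to $0$ after killing, is a bounded submartingale.
So the walk reaches $[y-d,y]$ with probability at least $(e^\gamma-1)e^{-\gamma(y-x)}$. Finish with
at most $d$ unit steps.
\end{proof}

Let $G_n(x,y)$ be the expected number of visits to $y$ before $T_{n+1}$, starting from $x$.
Then $1\le G_n(n,n)\le1/\eps_0$. Each visit to $x$ may start an excursion of the kind described in Lemma \ref{LmWalk}, so
\begin{equation}\label{Har}
G_n(z,x)\le Ce^{\gamma(y-x)}G_n(z,y),\qquad x\le y\le n.
\end{equation}
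Let $U(x,y)=\Pw^x(X_{T_{x+1}}=y)$. Then $U(x,x+1)\ge\eps_0$, and \eqref{Jump} and \eqref{Har} give
\begin{equation}\label{U}
U(x,x+j)=\sum_{z\le x}G_x(x,z)P(z,x+j)\le Ce^{-(\gamma+\eta)j}.
\end{equation}
Call $n$ a \emph{ladder point} if $X_{T_n}=n$, and let $\pi(y,n)=\Pw^y(X_{T_n}=n)$. In a proper environment the
ladder points form a Markov chain with kernel $U$. By Lemma \ref{LmRen} there are numbers $\pi_n$ such that
\begin{equation}\label{Pi}
\pi(y,n)\ge c\quad(y\le n),\qquad |\pi(y,n)-\pi_n|\le C\theta^{n-y}\quad(y\in\Z).
\end{equation}

\begin{lemma}\label{LmLoc}
The functions $\pi(y,n)$ and $\pi_n$ extend continuously from proper environments to $\Omega$. They depend only
on the letters $p_i$ with $i<n$. If the letters with $i<m$ are changed, they change by $O(\theta^{n-m})$, uniformly in $y$.
Moreover, in proper environments
\begin{equation}\label{Cross}
\chi_n\,G_{n-1}(0,0)\asymp1.
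\end{equation}
\end{lemma}

\begin{proof}
Let $m<n$. Let $\chi(y)$ be the probability that the first position outside $[m,n)$ of the walk started at $y$ lies
in $[n,\infty)$. Let $\chi'(y)$ be the probability that this position is $n$. By Lemma \ref{LmWalk},
$\chi(y)\le Ce^{\gamma(y-x)}\chi(x)$ for $m\le x\le y$. Also $\chi(x+1)\ge\eps_0\chi(x)$.

Let $U'\le U$ be the ladder kernel of the walk killed on $(-\infty,m)$. For $m\le x<n$ the kernel
$U'(x,y)\chi(y)/\chi(x)$ is stochastic. By \eqref{U} it satisfies the hypotheses of Lemma \ref{LmRen}, and
$f=\chi'/\chi$ is harmonic for it. Hence $f(z)=f(m)+O(\min(1,\theta^{n-z}))$ for $z\ge m$.

Start from $y\le n$ in a proper environment. Decompose the paths that visit $(-\infty,m)$ before $T_n$ at the last
such visit. With $\mu(z)=\sum_{x<m}G_{n-1}(y,x)P(x,z)$ this gives
$$1-\chi(y)=\sum_{z\ge m}\mu(z)\chi(z),\qquad \pi(y,n)-\chi'(y)=\sum_{z\ge m}\mu(z)\chi(z)f(z).$$
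Put $g=G_{n-1}(y,m-1)\chi(m)$. Then $\mu(m)\chi(m)\ge\eps_0g$, and \eqref{Jump} and \eqref{Har} give
$\mu(z)\chi(z)\le Cge^{-\eta(z-m)}$. So $g\asymp1-\chi(y)$. For $y=0$ and $m=1$ this is \eqref{Cross}.
In general it gives $g\le C$, and therefore
$$\pi(y,n)=\chi'(y)+(1-\chi(y))f(m)+O(\theta^{n-m}).$$
The main term is a continuous function of $p_m,\dots,p_{n-1}$, and the error is uniform. This proves the lemma.
\end{proof}

\subsection{Occupation times. Recurrence relation.}

Let $\xi(x,n)$ be the number of visits to $x$ during the time interval $[T_n,T_{n+1})$. This interval is empty
unless $n$ is a ladder point. For $x\le n$ put $W(x,n)=\pi_nG_n(n,x)$. By \eqref{Pi},
\begin{equation}\label{Exi}
\Ew^y\xi(x,n)=\pi(y,n)G_n(n,x)=W(x,n)(1+O(\theta^{n-y})),\qquad y\le n.
\end{equation}
For $x<n$ we have
$$G_n(n,x)=G_n(n,n)\sum_{y<n}P(n,y)G_{n-1}(y,x),$$
$$G_{n-1}(y,x)=\sum_{k=x}^{n-1}\pi(y,k)G_k(k,x).$$
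Also $1/G_n(n,n)=1-\sum_{y\le n}P(n,y)\pi(y,n)$. Define
$$b_n=\pi_nG_n(n,n),\qquad a(k,n)=\frac{b_n}{\pi_k}\sum_{y\le k}P(n,y)\pi(y,k)\quad(k<n).$$
The preceding identities say that $W(x,n)=b_xZ(x,n)$, where
\begin{equation}\label{Rec}
Z(x,x)=1,\qquad Z(x,n)=\sum_{x\le k<n}Z(x,k)\,a(k,n).
\end{equation}
Thus $Z(x,n)$ is the sum of $\prod_ia(k_{i-1},k_i)$ over all paths $x=k_0<k_1<\dots<k_m=n$. We put
$$R_x=\sum_{n\ge x}Z(x,n),\qquad \rho(I)=\sum_{x\in I}b_xR_x=\sum_{x\in I}\sum_{n\ge x}W(x,n).$$
So $\rho(I)$ is the expected time spent in $I$ by a walk coming from $-\infty$. By \eqref{Exi} and \eqref{Pi}, $G(x,x)\asymp R_x$.

Lemma \ref{LmLoc} extends $b_n$, $a(k,n)$ and $Z(x,n)$ to continuous $\cF_n$-measurable functions on $\Omega$.
For all $\omega\in\Omega$,
\begin{equation}\label{Coef}
b_n\asymp1,\qquad a(n-1,n)\ge c,\qquad a(k,n)\le C(n-k)^{-\beta},
\end{equation}
\begin{equation}\label{Cross2}
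1/\chi_n\asymp\sum_{0\le k<n}Z(0,k).
\end{equation}

Suppose that the letters $p_i$, $i\le m$, are changed. For $n>m$, \eqref{Pi} and Lemma \ref{LmLoc} show that
$a(k,n)$ is multiplied by $\exp O(\min(1,\theta^{k-m}))$. Multiplying along paths, we get
\begin{equation}\label{Dist}
\text{for $x\ge m$, $Z(x,n)$ and $W(x,n)$ are multiplied by }\exp O(\theta^{x-m}).
\end{equation}
We may in particular resample these letters. So the array $(Z(x,n))_{m\le x\le n}$ is within a constant factor of a copy of
itself that is independent of $\cF_m$. We call this \emph{decoupling}. It applies also when $m$ is a stopping time.

\subsection{Moments and tails.}

Fix $h$ with $\max(1/\beta,s/2)<h<s$ and $h\le1$, taking $h=1$ if $s>1$. Fix $\kappa>0$ with $(\beta-\kappa)h>1$.
Splitting paths at their first site beyond $m$, we get for $0\le m<n$
\begin{equation}\label{Split}
Z(0,n)=\sum_{m<l\le n}Y^m_lZ(l,n),\qquad Y^m_l=\sum_{0\le k\le m}Z(0,k)a(k,l).
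\end{equation}
The next proof uses a finite size criterion of the kind developed for pinning models in \cite{DGLT}. Moments of
infinite order recursions with independent coefficients are studied in \cite{MW}.

\begin{lemma}\label{LmMom}
For $0<q<s$ we have $\bE Z(0,n)^q\le C_q(1+n)^{-\beta q}$.
\end{lemma}

\begin{proof}
By Jensen's inequality we may assume that $q>1/\beta$. The quantity $[V]=(\bE V^q)^{1/\max(1,q)}$ is subadditive, and
$b=\beta\min(1,q)>1$. Put $z_n=[Z(0,n)]$. By \eqref{Split} and decoupling,
$$z_n\le\sum_{m<l\le n}y_lz_{n-l},\qquad y_l=C[Y_l^m],$$
with $C$ independent of $m$. We have $Y^m_{m+j}\le\min(Z(0,m+j),CR_0j^{-\beta})$, and $\bE R_0^q<\infty$ by (B).
By dominated convergence, $\sum_ly_l\to0$ as $m\to\infty$.

Fix $m$ with $\sum_ly_l\le2^{-b-1}$. Then
$\sum_nz_n<\infty$ and $y_l\le Cl^{-b}$. Separating $l\le n/2$ from $l>n/2$, we obtain
$z_n\le2^{-b-1}\max_{n/2\le k<n}z_k+Cn^{-b}$. Induction gives $z_n\le Cn^{-b}$.
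\end{proof}

Fix a letter $p^*$. Let $\hat R_m$ be the sum $\sum_{l\ge1}l^{\kappa-\beta}R_{m+l}$, computed after replacing every $p_i$,
$i\le m$, by $p^*$. It is independent of $\cF_m$, and by \eqref{Dist} it is comparable to the original sum. Write $\hat R=\hat R_0$.

\begin{lemma}\label{LmTail}
For $t\ge1$ we have $\bP(R_0>t)\asymp t^{-s}$ and $\bP(\hat R>t)\le Ct^{-s}$.
\end{lemma}

\begin{proof}
Let $\bar Z=\sup_nZ(0,n)$. Stop at the first $n$ with $Z(0,n)>t$, and use $Z(0,n')\ge Z(0,n)Z(n,n')$ and decoupling.
This gives $\bP(\bar Z>ctu)\ge\bP(\bar Z>t)\bP(\bar Z>u)$. So $g(t)=\bP(\bar Z>t/c)$ satisfies
$g(t)^k\le g(t^k)\le C_qt^{-kq}$ for every $q<s$. Hence $g(t)\le t^{-s}$.

We pass from $\bar Z$ to $R_0$ by a good-$\lambda$ inequality (cf.\ \cite{Bu}). Let $\sigma$ be the first $n$ with
$\sum_{k\le n}Z(0,k)>t$, so that $\{\sigma<\infty\}=\{R_0>t\}$. On this event
\begin{equation}\label{AtSigma}
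R_0=\sum_{k\le\sigma}Z(0,k)+\sum_{j\ge1}Y^\sigma_{\sigma+j}R_{\sigma+j}.
\end{equation}
Let $\delta<1$. If $\max_{k\le\sigma}Z(0,k)\le\delta t$, then the first sum is at most $2t$, and
$Y^\sigma_{\sigma+j}\le Ct\min(\delta,j^{-\beta})$. Decoupling and Markov's inequality with exponent $h$ give
$$\bP(R_0>3t)\le\bP(\bar Z>\delta t)+C\sum_j\min(\delta,j^{-\beta})^h\ \bP(R_0>t).$$
For small $\delta$ the last coefficient is below $3^{-s}/2$. Iteration then gives $\bP(R_0>t)\le Ct^{-s}$.

Apply the weak $L^{s/h}$ norm to $h$-th powers. For every $J\ge0$ we get
\begin{equation}\label{Weak}
\bP\Big(\sum_{l>J}l^{\kappa-\beta}R_l>t\Big)\le C\Big(\sum_{l>J}l^{(\kappa-\beta)h}\Big)^{s/h}t^{-s}.
\end{equation}
With $J=0$ this is the bound for $\hat R$.

For the lower bound, \eqref{Coef} shows that the first sum in \eqref{AtSigma} is always at most $Ct$. Hence
$R_0\le Ct(1+\hat R_\sigma)$, and there is $C'>1$ such that
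\begin{equation}\label{Sub}
\bP(R_0>C'tu)\le\bP(R_0>t)\,\bP(\hat R>u),\qquad t,u\ge1.
\end{equation}
If $\bP(\hat R>u)<(C'u)^{-s}$ for some $u\ge1$, iteration would give $R_0$ a finite moment of order larger than $s$.
So $\bP(\hat R>u)\ge(C'u)^{-s}$. By \eqref{Weak} with $J$ large, the first $J$ terms of $\hat R$ already have a tail
bounded below by $cu^{-s}$. By stationarity, so does $R_0$.
\end{proof}

\begin{remark}
Suppose that (A), (C), (E) hold and that backward jumps have tails at most $Ke^{-\eta'j}$. Then \eqref{Sub} holds with the weights
$e^{-\eta'l}$ in $\hat R$. Since $R_l\ge cR_{l+1}$, the increments of $\ln R_l$ are bounded above. So $l^{-1}\ln R_l$ converges
almost surely, by the ergodic theorem, and the limit is $0$ by stationarity. Thus $\hat R<\infty$ almost surely, and
\eqref{Sub} with large $u$ gives $s>0$. This proves the claim made in the introduction.
\end{remark}

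\subsection{Quenched fluctuations.}

\begin{lemma}\label{LmMart}
Let $\omega$ be proper. For $0\le n<N$ let $V_n\ge0$ be a function of the piece of trajectory between $T_n$ and $T_{n+1}$, which
vanishes unless $n$ is a ladder point. Then for $1\le q\le2$,
$$\Ew\Big|\sum_n(V_n-\Ew V_n)\Big|^q\le C\sum_n\Ew V_n^q.$$
\end{lemma}

\begin{proof}
Let $\mathcal G_n$ be generated by the trajectory up to $T_n$, and put $\bar V_l=\Ew^lV_l$. The martingale differences of
$\sum_lV_l$ are $D_n-\Ew(D_n|\mathcal G_n)$, where
$$D_n=V_n+\sum_{n<l<N}\big(\pi(X_{T_{n+1}},l)-\pi_l\big)\bar V_l.$$
Put $J_n=X_{T_{n+1}}-n$. By \eqref{Pi}, $|D_n|\le V_n+C\theta^{-J_n}\sum_{l>n}\theta^{l-n}\bar V_l$.
By Lemma \ref{LmRen}(a), $\Ew\theta^{-2J_n}\le C$ if $\theta$ is close to $1$. Also $\bar V_l^q\le C\Ew V_l^q$ by \eqref{Pi}.
Jensen's inequality now gives $\sum_n\Ew|D_n|^q\le C\sum_l\Ew V_l^q$, and the von Bahr--Esseen inequality finishes the proof.
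\end{proof}

\section{Proof of Theorem \ref{ThMain}.}\label{ScProof}

The Poisson process comes from the following estimate, which is proved in Section \ref{ScTail}.

\begin{lemma}\label{LmKey}
There are $B,\mathbf c>0$ such that $\bP(\rho([1,r])>u)\sim\mathbf c\,ru^{-s}$ as $r\to\infty$, uniformly in $u\ge r^B$.
\end{lemma}

In this section $t=N^{1/s}$. We fix $\nu>0$ smaller than $1/2$, $\beta-s$ and $(\beta s-1)/2$, and also
smaller than $(s-1)^2$ if $s>1$. The exponent $q<s$ will be taken close to $s$ after $\varrho$ and $\nu$ have been fixed.

We first remove the pairs $(x,n)$ that do not lie in a common block.

\begin{lemma}\label{LmEdge}
Let $\mathcal S$ be a set of pairs $x\le n$ containing, for each $i\ge0$, at most $\min(i,m)$ pairs with $n-x=i$. Then
$\bE\big(\sum_{\mathcal S}W(x,n)\big)^q\le Cm^{1-\nu}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{LmMom}. For $s\le1$ the expectation is at most $C\sum_ii^\nu m^{1-\nu}i^{-\beta q}$. For $s>1$ the $L^q$ norm is at most
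$C\sum_ii^{s-1}m^{2-s}i^{-\beta}\le Cm^{2-s}$, and $(2-s)q\le1-(s-1)^2$.
\end{proof}

We have $T_N=\sum_{0\le n<N}\sum_{x\le n}\xi(x,n)$. This differs from the total time spent in $[0,N)$ only through
the pairs with $x<0\le n<N$ or $0\le x<N\le n$. By \eqref{Exi} and Lemma \ref{LmEdge} with $m=N$, their quenched expected contribution has
$q$-th moment $o(t^q)$. So the last assertion of the theorem follows from the others.

\begin{lemma}\label{LmRest}
Let $T'=T_N-\sum_j\tau_j$. If $s\le1$, then $T'/t$ and $\Ew T'/t$ tend to $0$ in probability. If $s>1$, the same holds for
$(T'-\Ew T')/t$ and $(\Ew T'-\bE T')/t$.
\end{lemma}

\begin{proof}
Put $d_n=n-\min I_j+1$ for $n\in I_j$, and $d_n=0$ for all other $n\in[0,N)$. Then $T'=\sum_nV_n$, where
$V_n=\sum_{i\ge d_n}\xi(n-i,n)$. For $\varrho<1/2$, the number $N_i$ of those $n$ with $d_n\le i$ satisfies
$$N_i\le CN\min\big(1,(i+\ell)/r\big)\le CN\ell r^{-\nu}(1+i)^\nu.$$
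We choose $q$ so that $N\ell^2r^{-\nu}=o(t^q)$. If $s\le1$, Lemma \ref{LmMom} gives
$$\bE(\Ew T')^q\le C\sum_iN_i(1+i)^{-\beta q}\le CN\ell r^{-\nu},$$
which proves the first assertion.

Let $s>1$. Given that it is positive, $\xi(x,n)$ is geometric with mean at most $G(x,x)$. Hence
$\Ew\xi(x,n)^q\le CW(x,n)G(x,x)^{q-1}$. By H\"older's inequality and Lemma \ref{LmMom},
$\bE\xi(n-i,n)^q\le C(1+i)^{-\beta}$. Minkowski's inequality then gives $\bE V_n^q\le C(1+d_n)^{q-\beta}$. By Lemma \ref{LmMart},
$$\bE|T'-\Ew T'|^q\le C\sum_n(1+d_n)^{-\nu}\le CN\ell r^{-\nu}.$$

By \eqref{Exi}, $\Ew T'$ equals $\sum_i\sum_{n:d_n\le i}W(n-i,n)$ up to a term bounded in $L^q$. In $W(n-i,n)$ replace the letters $p_k$,
$k\le n-i-\ell$, by $p^*$. By \eqref{Dist} the total error is $O(N\theta^\ell)$ in $L^q$. For fixed $i$, the new variables
are independent within each residue class of $n$ modulo $i+\ell$. Apply the von Bahr--Esseen inequality in each class, and H\"older's inequality to the sum over classes:
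$$\|\Ew T'-\bE T'\|_q\le C+C\sum_i(i+\ell)^{1-1/q}N_i^{1/q}(1+i)^{-\beta}\le C\ell(Nr^{-\nu})^{1/q}.$$
The series converges because $1-1/q+\nu-\beta<1-1/s-s\le-1$.
\end{proof}

Next we consider the blocks. Let $M_j$ be the sum of $W(x,n)$ over $x\le n$ with $x,n\in I_j$. Let $M_j'$ be the same sum with the letters
$p_i$, $i<jr$, replaced by $p^*$. The $M_j'$ are i.i.d., and by \eqref{Exi} and \eqref{Dist},
\begin{equation}\label{Mass}
\Ew\tau_j=M_j(1+O(\theta^\ell))=M_j'(1+O(\theta^\ell)).
\end{equation}
By Lemma \ref{LmEdge} with $m=r$, for every $\eps>0$ we have
$$\bP(\rho(I_j)-M_j>\eps u)\le C_\eps r^{1-\nu}u^{-q}=o(ru^{-s})$$
uniformly in $1\le u\le t^2$, if $q$ is close enough to $s$. After increasing $B$ by $1$, Lemma \ref{LmKey} gives
\begin{equation}\label{BlockTail}
\begin{aligned}
\bP(M_0'>u)&\sim\mathbf c\,ru^{-s}&&\text{uniformly for } r^B\le u\le t^2,\\
\bP(M_0'>u)&\le Cru^{-s}&&\text{for all } u\ge r^B.
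\end{aligned}
\end{equation}
Let $k$ be as in part (iii). We take $\varrho<1/5$ so small that $r^{B+1}=o(t)$ and $Nr^{kB}=o(t^k)$.

By \eqref{BlockTail}, $\lfloor N/r\rfloor\bP(M_0'>yt)\to\mathbf c\,y^{-s}$ for every $y>0$. Part (i), with $\bar c=s\mathbf c$,
now follows from \eqref{Mass} and the Poisson limit theorem for i.i.d.\ arrays \cite[Prop.~3.21]{Re}.

For part (ii) we use the classical mechanism by which rare exits produce exponential laws \cite{Kei}.

\begin{lemma}\label{LmExp}
On a set of environments of probability tending to one, the law of $\tau_j/\Ew\tau_j$ under $\Pw^y$ converges to the standard exponential law,
uniformly in $j\in\cJ$ and $y<\min I_j$.
\end{lemma}

\begin{proof}
Put $u=t/r$. For a block $I$ with right end $n_+$, let $\sigma$ be the first site of $I$ at which the sum of $W(x,n)$ over
$\min I\le x\le n\le\sigma$ exceeds $u$. By \eqref{Rec} and \eqref{Coef}, this sum is then at most $Cu$. By Lemma \ref{LmKey} and decoupling,
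the probability that for some block $\sigma$ exists and $\rho((\sigma,n_+])>u$ is at most
$$C(N/r)(ru^{-s})^2=Cr^{1+2s}/N\to0.$$
We exclude this event and take $I=I_j$ with $j\in\cJ$. Then $\sigma$ exists, and the expected time spent in $(\sigma,n_+]$ is $O(u)=o(t)$.
So we may replace $\tau_j$ by the time $\tau$ spent in $A=I\cap(-\infty,\sigma]$ before $T_{n_++1}$.

Let $\zeta$ be the time spent in $A$ before the first positive time at which the walk is at $\sigma$ or beyond $n_+$.
From any site left of $\sigma$, the expected time spent in $A$ before $T_\sigma$ is at most $Cu$, and $X_{T_\sigma}=\sigma$ with probability at least $c$.
Therefore $\sup_y\Ew^y\zeta\le Cu$. By the Markov property,
\begin{equation}\label{Zeta}
\Ew^\sigma\zeta^2\le Cu\,\Ew^\sigma\zeta.
\end{equation}
Let $\mathcal E$ be the event that the walk started at $\sigma$ passes beyond $n_+$ before returning to $\sigma$. Let $\eps$ be its probability, and
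put $\mu=\Ew^\sigma\tau=\Ew^\sigma\zeta/\eps$. Then
$$\Ew\tau_j=O(u)+\mu\,\Pw(X\text{ hits }\sigma\text{ before }T_{n_++1}).$$
Hence $\mu\ge\delta t/2$ and $\eps\le Cu/\mu\to0$.

Starting from $\sigma+i$, the walk passes beyond $n_+$ before hitting $\sigma$ with probability at most $\eps_0^{-i}\eps$.
The overshoot at $T_\sigma$ has a uniformly exponential tail. So from any $y\le\sigma$ the walk hits $\sigma$ before $T_{n_++1}$ with probability
$1-o(1)$. Thus $\mu\sim\Ew\tau_j$, and it remains to find the law of $\tau/\mu$ under $\Pw^\sigma$.

For $\lambda>0$, renewal at $\sigma$ gives
$$\Ew^\sigma e^{-\lambda\tau/\mu}=\frac{\Ew^\sigma(e^{-\lambda\zeta/\mu};\mathcal E)}
{\Ew^\sigma(e^{-\lambda\zeta/\mu};\mathcal E)+\Ew^\sigma(1-e^{-\lambda\zeta/\mu})}.$$
By \eqref{Zeta} and the Cauchy--Schwarz inequality, the numerator is $\eps(1+O(\sqrt{u/\mu}))$. The second term of the denominator is
$\lambda\eps(1+O(u/\mu))$. So the ratio tends to $1/(1+\lambda)$.
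\end{proof}

The variable $\tau_j$ depends only on the trajectory between $T_{jr}$ and $T_{(j+1)r}$. By Lemma \ref{LmRen}(a),
$X_{T_{jr}}<\min I_j$ except with probability $O(e^{-\eta\ell})$. Part (ii) therefore follows from Lemma \ref{LmExp} and the strong Markov property.

We now prove (iii). By Lemma \ref{LmRest} we may disregard $T'$. Integrating \eqref{BlockTail}, we obtain
\begin{equation}\label{Small}
\limsup_{N\to\infty}\ t^{-k}\sum_j\bE\big((M_j')^k;M_j'\le2\delta t\big)\le C\delta^{k-s}.
\end{equation}
For $s<1$ this bounds both remainders.

Let $s\ge1$. Apply Lemma \ref{LmMart} with exponent $2$, taking $V_n=\sum_{x\in I_j}\xi(x,n)$ for $n\in I_j$, $j\notin\cJ$, and $V_n=0$ otherwise. We have
$$\sum_{n\in I_j}\Ew V_n^2\le\Ew\tau_j^2\le2\,\Ew\tau_j\,\sup_y\Ew^y\tau_j\le C(M_j')^2.$$
So \eqref{Small} gives the bound for $\mathcal R_N$.

For $s=1$ define $u_N=\sum_j\bE(M_j';M_j'\le N)$. By \eqref{Mass}, we may replace $\Theta_j$ by $M_j'/t$ in $\mathcal R_N'$, and also in $\bE T_N$ when $s>1$.
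With probability tending to one, $\cJ=\{j:M_j'\ge\delta t\}$. By independence and \eqref{Small}, the sum $t^{-1}\sum_jM_j'1_{M_j'<\delta t}$
has variance at most $C\delta^{2-s}+o(1)$. By \eqref{BlockTail}, its mean minus the centring constant converges to $-E(\delta)$.
This gives the bound for $\mathcal R_N'$.

Finally let $s=1$. Lemma \ref{LmTail} gives $\bE\min(M_0',r^B)\le Cr\ln r$. Together with \eqref{BlockTail}, this shows that
$u_N=\bar cN\ln N\,(1+O(\varrho)+o(1))$. We have proved that $\mathfrak u_N$ is tight for every small $\varrho$. So the sequences $u_N$
obtained for two values of $\varrho$ differ by $O(N)$, and therefore $u_N\sim\bar cN\ln N$. \qed

\section{The tail of expected occupation times.}\label{ScTail}

We prove Lemma \ref{LmKey}. As in Kesten's renewal theorem \cite{K2}, the main step is a Choquet--Deny argument, which shows that a
limit point of the rescaled tail is homogeneous. The passage from this limit point to the tail of $\rho([1,r])$ is in the spirit of
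Goldie's implicit renewal method \cite{Go}.

\subsection{Limit points.}

A \emph{state} is a pair $\x=(\mathbf p,v)$, where $\mathbf p=(p_k)_{k\le0}$ is a sequence of letters and $v=(v_k)_{k\le0}$ is a non-negative summable sequence. Put
$$\|\x\|=\sum_kv_k,\qquad|\x|=|v|=\sum_k(1+|k|)^{-\kappa}|v_k|,\qquad u\x=(\mathbf p,uv).$$
We use the product topology for $\mathbf p$ and the norm $|\cdot|$ for $v$. The states then form a separable metric space, in which the sets
$\{\|\x\|\le A\}$ are compact.

Append i.i.d.\ letters $p_1,p_2,\dots$, and continue $v$ by $v_n=\sum_{k<n}v_ka(k,n)$. Let $\x_n=((p_{n+k})_{k\le0},(v_{n+k})_{k\le0})$.
This is a Markov chain. The state $\x_1$ depends continuously on $(\x,p_1)$, the dynamics commutes with scaling, and $v_1\le C|\x|$.
A function $F$ is \emph{harmonic} if $F(\x)=\bE F(\x_1)$. Put
$$S(\x)=\sum_{n\ge1}v_n=\sum_{l\ge1}\sum_{k\le0}v_ka(k,l)R_l.$$
Since $(l+|k|)^{-\beta}\le(1+|k|)^{-\kappa}l^{\kappa-\beta}$, we have
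\begin{equation}\label{S}
S(\x)\le C|\x|\hat R,\qquad|S(\mathbf p,v)-S(\mathbf p,v')|\le C|v-v'|\hat R.
\end{equation}

Moreover, as $\x'\to\x$ we have $|S(\x')-S(\x)|\le o(1)\hat R$, with a non-random $o(1)$. By \eqref{S} it suffices to check this for fixed $v$.
The terms with $k<-J$ are at most $o(1)\hat R$ as $J\to\infty$. For fixed $J$, Lemma \ref{LmLoc} and \eqref{Pi} show that
the coefficients $a(k,n)$ with $k\ge-J$ and $n\ge1$ change by factors tending to $1$, uniformly in $n$ and in the appended letters.
These factors are also $\exp O(\theta^k)$ for $k\ge1$. So the $R_l$ change by factors tending uniformly to $1$ as well.

Let $\phi$ be a non-decreasing Lipschitz function, equal to $0$ on $[0,1]$ and to $1$ on $[1+\delta,\infty)$, where $0<\delta\le1$.
Constants may now depend on $\phi$. Suppose that $0\le V,V'\le A\hat R$, that $|V-V'|\le\eps\hat R$, and that $0\le b\le t/2$. Then Lemma \ref{LmTail} gives
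\begin{equation}\label{Smooth}
\begin{aligned}
t^s\bE|\phi(V/t)-\phi(V'/t)|&\le Ct^s\bE\big((\eps\hat R/t)^h;A\hat R>t\big)\le C\eps^hA^{s-h},\\
t^s\bE|\phi((V+b)/t)-\phi(V/t)|&\le CbA^s/t.
\end{aligned}
\end{equation}
Define $f_t(\x)=t^s\bE\phi(S(\x)/t)$. Then $f_t(\x)\le C|\x|^s$, and by \eqref{Smooth} the family $(f_t)_{t>0}$ is equicontinuous at every state.
Choose $t_j\to\infty$ such that $f_{t_j}$ converges, uniformly on compact sets, to a function $H$.

The functions $H_u(\x)=u^sH(\x/u)=\lim_jf_{ut_j}(\x)$, $u>0$, are again equicontinuous. They are harmonic, by the identity
$S(\x)=v_1+S(\x_1)$ and the second line of \eqref{Smooth}. They are non-decreasing in $v$, and
\begin{equation}\label{H}
\begin{gathered}
cv_0^s\le H_u(\x)\le C|\x|^s,\\
|H(\mathbf p,v)-H(\mathbf p,v')|\le C|v-v'|^h(|v|+|v'|)^{s-h}.
\end{gathered}
\end{equation}
The lower bound follows from $S(\x)\ge v_0(R_0-1)$, decoupling and Lemma \ref{LmTail}.

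Let $\sigma_t$ be the first $n$ with $\|\x_n\|>t$. For $t\ge2\|\x\|$ we have
\begin{equation}\label{Stop}
\|\x_{\sigma_t}\|\le C_0t,\qquad\bP(\sigma_t<\infty)\le C|\x|^st^{-s}.
\end{equation}
On $\{\sigma_t=\infty\}$ we have $|\x_n|\to0$. So every harmonic $F$ with $|F(\x)|\le C|\x|^s$ satisfies
\begin{equation}\label{Opt}
F(\x)=\bE(F(\x_{\sigma_t});\sigma_t<\infty).
\end{equation}

\subsection{Homogeneity.}

\begin{lemma}\label{LmPer}
Let $w$ be a word of length $L$ with $\Lambda=\Lambda(w)>0$. There is a state $\x^*$ with $v_0^*>0$ and the following property.
If $\y$ is any state with $v_0>0$ and we append $w,w,\dots$, then $e^{-k\Lambda}\y_{kL}$ converges to a positive multiple of $\x^*$.
\end{lemma}

\begin{proof}
Stars refer to the periodic environment generated by $w$. For $\lambda\ge0$ consider the $L\times L$ matrix with entries
$$\sum_{k<j,\ k\equiv i\ (\mathrm{mod}\ L)}a^*(k,j)e^{-\lambda(j-k)}.$$
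It is irreducible. Its Perron eigenvalue $g(\lambda)$ is continuous and tends to $0$ as $\lambda\to\infty$.
A left Perron vector gives a positive sequence $v^*$, with $e^{-\lambda n}v_n^*$ periodic, such that $\sum_{k<n}v_k^*a^*(k,n)=g(\lambda)v_n^*$.
If $g(0)\le1$, then $Z^*(0,n)\le v_n^*/v_0^*$ is bounded, and $\Lambda=0$ by \eqref{Cross2}. So we can fix $\lambda>0$ with $g(\lambda)=1$.

The chain that jumps from $n$ to $k<n$ with probability $v_k^*a^*(k,n)/v_n^*$ satisfies the hypotheses of Lemma \ref{LmRen}, after reflection.
Starting from $n\ge l$, it visits $l$ with probability $v_l^*Z^*(l,n)/v_n^*$. This quantity therefore lies in $[c,1]$ and converges as $n\to\infty$.
By \eqref{Cross2}, $\Lambda=\lambda L$.

Now start from $\y$ and fix $m\ge0$. For $n>m$ we have $v_n=\sum_{m<l\le n}Y_lZ(l,n)$, where the numbers $Y_l=\sum_{k\le m}v_ka(k,l)$ are bounded and $Y_{m+1}>0$.
By \eqref{Dist}, $Z(l,n)=Z^*(l,n)\exp O(\theta^m)$. By dominated convergence, $\sum_lY_lZ^*(l,n)/v_n^*$ has a finite positive limit.
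Since $m$ is arbitrary, $v_n/v_n^*$ has a finite positive limit too. The lemma follows with $\x^*=((p^*_k)_{k\le0},(v_k^*)_{k\le0})$.
\end{proof}

\begin{lemma}\label{LmHom}
$H_u=H$ for all $u>0$.
\end{lemma}

\begin{proof}
The numbers $u$ with $H_u=H$ form a closed multiplicative group. By (D), it suffices to treat $u=e^{\Lambda(w)}>1$.

Let $e$ be a limit point of the averages $(\ln A)^{-1}\int_1^AH_a\,da/a$ as $A\to\infty$. It is continuous, harmonic and homogeneous of degree $s$, and
$cv_0^s\le e(\x)\le C|\x|^s$. If $e(\x)=0$, then $v_n=0$ almost surely for all $n\ge1$, so $H_a(\x)=0$ for all $a$. If $e(\x)>0$, then some
finite word leads from $\x$ to a state with $v_0>0$. We normalize the state of Lemma \ref{LmPer} by $e(\x^*)=1$.

Fix $\x$ with $e(\x)>0$. Let $\bQ$ be the law of the appended letters with density $e(\x_n)/e(\x)$ on the first $n$ of them.
Under $\bQ$, the sequences $(H/e)(\x_n)$ and $(H_u/e)(\x_n)$ are non-negative supermartingales, so they converge. We claim that their limits coincide.

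Put $\lambda_n=e(\x_n)^{1/s}$. By \eqref{Opt} and \eqref{Stop}, for large $t$ we have $\bQ(\sigma_t<\infty)=1$ and
$$\bQ(\|\x_{\sigma_t}\|/\lambda_{\sigma_t}>A)\le\frac{(C_0t/A)^s}{e(\x)}\bP(\sigma_t<\infty)\le C_\x A^{-s}.$$
So $\bQ$-almost surely $\x_n/\lambda_n$ returns infinitely often to one of the compact sets $\mathcal K_A=\{\y:e(\y)=1,\ \|\y\|\le A\}$.

Let $O$ be an open neighbourhood of $(\x^*,u\x^*)$. By Lemma \ref{LmPer}, for each $\y\in\mathcal K_A$ there is a word, of some length $n+L$, along which
$(\y_n,\y_{n+L})/e(\y_n)^{1/s}\in O$. This remains true for nearby states and words. By compactness, from any point of $\mathcal K_A$
such a visit to $O$ occurs within a bounded time with $\bQ$-probability bounded below. By the conditional Borel--Cantelli lemma,
$\bQ$-almost surely there are $n_i\to\infty$ such that
$$(\x_{n_i},\x_{n_i+L})/\lambda_{n_i}\to(\x^*,u\x^*).$$
Write $n=n_i$ and $a=1/\lambda_n$. Then $e(\x_{n+L})\sim u^s\lambda_n^s$, and equicontinuity of the $H_a$ gives
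$$(H/e)(\x_n)=H_a(a\x_n)=H_a(\x^*)+o(1),$$
$$(H_u/e)(\x_{n+L})=(1+o(1))H_a(a\x_{n+L}/u)=H_a(\x^*)+o(1).$$
This proves the claim.

Apply \eqref{Opt} to $D=H-H_u$, and split according to whether $e(\x_{\sigma_t})\ge\eps t^s$. On this event $|D/e|(\x_{\sigma_t})\le C/\eps$.
Its contribution is $e(\x)$ times a $\bQ$-expectation of $(D/e)(\x_{\sigma_t})$, which tends to $0$ as $t\to\infty$ by the claim.
By \eqref{Stop}, the contribution of the other event is at most
$$C_\x\sup\{H_a(\y):a>0,\ \|\y\|\le C_0,\ e(\y)\le\eps\}.$$
The function $\sup_aH_a$ is continuous and vanishes where $e$ does. By compactness, the last bound tends to $0$ with $\eps$. Hence $D(\x)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{LmKey}.}

Write $\rho_r=\rho([1,r])$ and $\Psi(t)=t^s\bP(\rho_r>t)$. By Lemma \ref{LmTail} and a union bound, $\Psi\le Cr^3$.

\smallskip\noindent\emph{Step 1: the tail for a given $r$.}
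Put $v_n=0$ for $n\le0$, and $v_n=b_n1_{n\le r}+\sum_{k<n}v_ka(k,n)$ for $n\ge1$. Then $\rho_r=\sum_nv_n$. Define the states $\x_n$ and the time $\sigma=\sigma_t$ from this
sequence as before, with $t\ge1$. Then $\{\sigma<\infty\}=\{\rho_r>t\}$ and $\|\x_\sigma\|\le Ct$.

For $1\le n\le r$ let $\Delta_n$ be the increase in $H(\x_n)$ caused by the term $b_n$ in $v_n$. By \eqref{H}, $0\le\Delta_n\le C\rho_r^{s-h}$.
The process $H(\x_n)-\sum_{k\le\min(n,r)}\Delta_k$ is a martingale. With $c_r^\phi=\sum_{n=1}^r\bE\Delta_n$, optional stopping gives
\begin{equation}\label{Goldie}
\bE(H(\x_\sigma);\sigma<\infty)=\sum_{n=1}^r\bE(\Delta_n;n\le\sigma)=c_r^\phi+O(r^4t^{-h}).
\end{equation}

On $\{\sigma<\infty\}$ we have $\rho_r=\|\x_\sigma\|+S(\x_\sigma)+V$, where $V=\rho((\sigma,r])\le Cr^\beta\hat R_\sigma$.
Let $t\ge r^\beta$, and let $T=t_j$ be a large member of the sequence defining $H$. By \eqref{Smooth},
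$$T^s\,\bE\big(\phi(\rho_r/(Tt))\,\big|\,\cF_\sigma\big)=f_T(\x_\sigma/t)+O\big(T^{-1}+(r^\beta/t)^h\big).$$
The states $\x_\sigma/t$ lie in a fixed compact set, on which $f_T$ is uniformly close to $H$. By Lemma \ref{LmHom}, $t^sH(\x_\sigma/t)=H(\x_\sigma)$.
On $\{\sigma=\infty\}$ we have $\phi(\rho_r/(Tt))=0$.

Put $\Phi(t)=t^s\bE\phi(\rho_r/t)$ and $B_0=\max(\beta,4/h)$. Combining these facts with \eqref{Goldie}, we find that for every $\eps>0$
there are $T$ and $t_0$, independent of $r$, such that
\begin{equation}\label{Main}
|\Phi(Tt)-c_r^\phi|\le\eps(1+\Psi(t)),\qquad t\ge t_0r^{B_0}.
\end{equation}
We also have
\begin{equation}\label{Squeeze}
(1+\delta)^{-s}\Psi((1+\delta)t)\le\Phi(t)\le\Psi(t).
\end{equation}
For fixed $r$, \eqref{Main} shows that $\Phi(t)\to c_r^\phi$. Since $\delta$ is arbitrary, $\Psi(t)$ has a limit $c_r$, and
$c_r^\phi\le c_r\le(1+\delta)^sc_r^\phi$. By Lemma \ref{LmTail}, $c_r\ge c$.

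To get uniformity, first take $\delta=1$ and $\eps=1/8$. Then \eqref{Main} and \eqref{Squeeze} give
$$\Psi(2Tt)\le4c_r+\tfrac12+\tfrac12\Psi(t).$$
Starting from $\Psi\le Cr^3$ and iterating $\lceil3\log_2r\rceil$ times, we obtain $\Psi(t)\le Cc_r$ for $t\ge Cr^{B_1}$, with some $B_1\ge B_0$.
Insert this in \eqref{Main} with arbitrary $\phi$ and $\eps$, and use \eqref{Squeeze} again. It follows that
$\Psi(t)/c_r\to1$ as $r\to\infty$, uniformly in $t\ge r^{B_1+1}$.

\smallskip\noindent\emph{Step 2: $c_r/r$ has a finite positive limit.}
We have $sc_r=\lim_{q\uparrow s}(s-q)\bE\rho_r^q$. Hence $c_r$ is subadditive if $s\le1$ and superadditive if $s>1$.
It remains to show that, for large $r$, $c_r\ge cr$ in the first case and $c_r\le Cr$ in the second.

Put $U_x=R_x^h$ and $\Sigma=\sum_{x=1}^rU_x$. Let $q<s$ be close to $s$, so that $\alpha=q/h$ lies in a fixed compact subset of $(1,2)$. By convexity,
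$$\Sigma^\alpha\le2\sum_{y=1}^rU_y\Big(\sum_{x=1}^yU_x\Big)^{\alpha-1}.$$
A path from $x<y$ either ends before $y$ or has a step from some $k<y$ to some $l\ge y$. Hence
$$U_x\le\sum_{x\le n<y}Z(x,n)^h+C\sum_{x\le k<y\le l}Z(x,k)^h(l-k)^{-\beta h}U_l.$$
Decouple the $U_l$, $l\ge y$, from $\cF_y$, and integrate over $\cF_y$ inside the concave power $\alpha-1$. By Lemma \ref{LmMom} we get
$$\bE\Sigma^\alpha\le C\sum_{y=1}^r\bE\Big[U_y\Big(r+\sum_{j\ge0}g_jU_{y+j}\Big)^{\alpha-1}\Big],\qquad
g_j=\frac{\min(1+j,r)}{(1+j)^{\beta h}}.$$
For $1\le J\le r$ and $1\le y\le r$,
$$\sum_{j\ge J}g_jU_{y+j}\le CJ^{1-\beta h}\sum_{i\ge0}(1+i)^{-\beta h}\sum_{ir<x\le(i+1)r}U_x.$$
The double sum on the right has $L^\alpha$ norm at most $C\|\Sigma\|_\alpha$. H\"older's inequality now yields
$$\bE\Sigma^\alpha\le Cr^2+CrJ\,\bE R_0^q+CJ^{(1-\beta h)(\alpha-1)}\bE\Sigma^\alpha.$$
Fix $J$ so that the last coefficient is at most $1/2$. By Lemma \ref{LmTail}, $(s-q)\bE R_0^q\asymp1$ as $q\uparrow s$. Therefore, for $r\ge J$,
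\begin{equation}\label{Ros}
\limsup_{q\uparrow s}\ (s-q)\bE\Sigma^{q/h}\le Cr.
\end{equation}

If $s>1$, then $h=1$ and $\Sigma\asymp\rho_r$, so $c_r\le Cr$. If $s\le1$, we use $\sum_{x=1}^rR_x^q\le C\rho_r^{q-h}\Sigma$ and H\"older's inequality:
$$r\,\bE R_0^q\le C(\bE\rho_r^q)^{1-h/q}(\bE\Sigma^{q/h})^{h/q}.$$
Multiply by $s-q$ and let $q\uparrow s$. By \eqref{Ros}, $r\le Cc_r^{1-h/s}r^{h/s}$, that is, $c_r\ge cr$. \qed

\section{Optimality: proof of Theorem \ref{ThSharp}.}\label{ScSharp}

\subsection{Forward jumps.}

We use lacunary jumps of exponentially small probability, a device borrowed from \cite{Gz}. At some scales these jumps let the walk
leave every trap cheaply, while at other scales they do not help.

Choose $\gamma\ge2$ and integers $2\le L_1<L_2<\cdots$ such that $L_{k+1}/L_k\to\infty$ and $\psi(L_k)\ge e^{-\gamma L_k}$.
Choose $\eps<1/100$ so small that
$$\Delta:=\tfrac14\ln\frac1{4\eps}>3+40(\gamma+1).$$
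With probability $1/10$ a site is \emph{slow}: $p(1)$ is uniform on $[\eps,2\eps]$ and $p(-1)=1-p(1)$. Otherwise it is \emph{fast}:
$p(-1)=\eps$, $p(L_k)=e^{-\gamma L_k}$ for all $k$, and $p(1)$ takes the remaining mass. Then (C) holds. So does (D), because
for slow one-letter words the numbers $\Lambda=\ln(p(-1)/p(1))$ fill an interval.

Put $A=(1-\eps)/\eps$ and $\alpha_x=p_x(-1)/(1-p_x(-1))$. Then $\alpha_x\le A$ at slow sites and $\alpha_x=1/A$ at fast sites.
Define $V(0)=0$, $V(x)-V(x-1)=\ln\alpha_x$, and $f(y)=\sum_{n\ge y}e^{V(n)}$.

The function $f$ is strictly decreasing and tends to infinity at $-\infty$. It is harmonic for the walk in which all forward jumps are shortened to $+1$,
so it is superharmonic for our walk. Hence $f(X_i)$ converges, which gives (A). Moreover,
\begin{equation}\label{Back}
\Pw^y(X\text{ hits }x)\le f(y)/f(x),\qquad x<y.
\end{equation}
In particular $G(0,0)\le f(0)/\eps$. Since $f(0)$ has a finite moment of some positive order, $s>0$.

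\smallskip\noindent\emph{Fast scales.}
Let $L=L_k$ and $N=\lfloor e^{L/40}\rfloor$. By Hoeffding's inequality, an interval of $m$ sites contains more than $m/3$ slow sites with probability at most $e^{-m/10}$.
So, with probability tending to one, no interval of at least $L/2$ sites that starts in $[-2N,2N]$ does so.

Let $|x|\le N$. Then the nearest fast site $x'\le x$ satisfies $x-x'\le L/2$. With probability at least $2^{-L}e^{-\gamma L}$ the walk goes straight from $x$ to $x'$
and jumps to $x'+L\ge x+L/2$. By \eqref{Back} it then returns to $x$ with probability at most $\sum_{m\ge L/2}A^{-m/3}\le1/2$.
Hence $G(x,x)\le2e^{(\gamma+1)L}$. By (A), the probability of visiting $-N$ tends to $0$. So along these $N$,
$$\bP(T_N\le N^{2+40(\gamma+1)})\to1.$$

\smallskip\noindent\emph{Slow scales.}
Let $N=\lfloor\exp\sqrt{L_kL_{k+1}}\rfloor$ and $m=\lfloor\frac13\ln N\rfloor$. Since $10^m\le N^{0.8}$, with probability tending to one $[0,N)$ contains
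a run of $m$ slow sites. Since $\ln N=o(L_{k+1})$, with probability tending to one no jump longer than $L_k$ occurs during the first $N^\Delta$ steps.

Without such a jump, the walk can pass the run only by going from its $L_k$-th site to its last site without returning. By the gambler's ruin formula, each attempt succeeds with
probability at most $(4\eps)^{m-L_k-1}=N^{-4\Delta/3+o(1)}$. So along these $N$,
$$\bP(T_N\ge N^\Delta)\to1.$$

Thus $\ln T_N/\ln N$ does not converge in probability. It remains to check that $s<2$. If $\bE\,G(0,0)^{1/2}$ were finite, then with probability tending to one
we would have $\sum_{|x|\le N}G(x,x)\le N^3$ and $T_N\le N^4$. This contradicts $\Delta>4$. So $s\le1/2$, and (a) is proved.

\subsection{Backward jumps.}

Suppose that the conclusion of Corollary \ref{Cr} holds.

Let $s\le1$, so that $\beta\le1/s$. By the corollary there are integers $n\asymp N^{1/s}$ with $\bP(T_N>2n)\ge1/2$ for large $N$.
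Let $\mathcal E$ be the event that $X_{i+1}-X_i\le-N$ for some $i<T_N$ with $n\le i<2n$. Decomposing according to the first such $i$, we get
$$\bP(\mathcal E)\ge cnN^{-\beta}\big(\tfrac12-\bP(\mathcal E)\big).$$
So $\bP(\mathcal E)$ is bounded away from $0$. On $\mathcal E$ the walk visits $(-\infty,0)$ after time $n$. This contradicts (A).

Let $s>1$, so that $\beta\le s$, and put $t=N^{1/s}$. The estimates \eqref{U} and \eqref{Pi} use only (A), (C) and (E). Fix a proper $\omega$.
Given the set of ladder points, the durations $T_{n+1}-T_n$ are independent. Call $n$ \emph{good} if both $n$ and $n+1$ are ladder points.
By \eqref{Pi} the expected number of good $n\in[0,N)$ is at least $2c_2N$ for some $c_2>0$. So with probability at least $c_2$ there are at least $c_2N$ of them.

For a good $n$, the duration equals $1$ with conditional probability at least $\eps_0$. It exceeds $c_3j$ with conditional probability at least $cj^{-\beta}$, if $c_3$ is small.
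Indeed, the walk may jump back by at least $j$, then enter $[n,\infty)$ exactly at $n$, and then proceed as before. The entrance is at $n$ with probability at least $c$, by \eqref{Pi}.
It takes at most $c_3j$ steps with probability at most $Cc_3$, because forward jumps have bounded mean.

Let $Q(V)=\sup_xP(x\le V\le x+2\delta t)$. The Kolmogorov--Rogozin inequality \cite[Ch.~2]{Pt} states that
$Q(\sum V_n)\le C\big(\sum(1-Q(V_n))\big)^{-1/2}$ for independent $V_n$. Given a set of ladder points with at least $c_2N$ good points, it yields for large $N$
$$Q(T_N)\le C\big(N(\delta t)^{-\beta}\big)^{-1/2}\le C\delta^{\beta/2}.$$
Fix $\delta$ so that this is at most $1/2$. Then $F_N^\omega((-\delta,\delta))\le1-c_2/2$ for all proper $\omega$ and all large $N$.

On the other hand, $\sum_j\Theta_j^2<c_2\delta^2/2$ with positive probability. On that event $F^\Theta((-\delta,\delta))>1-c_2/2$, by Chebyshev's inequality.
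This inequality defines an open set of probability measures, so $F_N^\omega$ cannot converge in distribution to $F^\Theta$. \qed

\appendix
\section{Quenched and annealed distributions.}

We prove Corollary \ref{Cr}. Fix $\delta$. By parts (i) and (ii) of Theorem \ref{ThMain}, the pair formed by the quenched law of
$\sum_{\cJ}\Theta_j(\Gamma_j-1_{s\ge1})$ and by $\sum_\cJ\Theta_j-E(\delta)$ converges in distribution to the same pair built from the
Poisson points in $[\delta,\infty)$.

By part (iii) and Markov's inequality, the distance of this pair from $(F_N^\omega,\mathfrak u_N)$ tends to $0$ in probability as $N\to\infty$ and then $\delta\to0$.
Here we use the Prokhorov metric in the first coordinate. The limiting pairs converge as $\delta\to0$, because $\int_0^1y^{k-1-s}dy<\infty$, with $k$ as in part (iii).
This proves (a).

For (b), note that $N^{-1/s}(T_N-u_N)$ equals $\mathfrak t_N$ if $s<1$, and $\mathfrak t_N+\mathfrak u_N$ if $s\ge1$. By (a), its annealed law converges to the law of
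$$\lim_{\delta\to0}\Big(\sum_{\Theta_j\ge\delta}\Theta_j\Gamma_j-E(\delta)\Big).$$
This law is infinitely divisible and has no Gaussian part. Its L\'evy measure is the image of $\bar c\,y^{-1-s}e^{-x}dx\,dy$ under $(x,y)\mapsto xy$, namely
$\bar c\,\Gamma(1+s)z^{-1-s}dz$ on $(0,\infty)$. So it is stable of index $s$. \qed

\end{document}
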